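\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Vol}{Vol}
\newcommand{\id}{\mathrm{id}}
\newcommand{\lmax}{\lambda_{\max}}
\newcommand{\sh}{\mathbin{\#}}

\begin{document}

\title[Einstein manifolds and the largest curvature eigenvalue]{Einstein manifolds and the largest eigenvalue of the curvature operator}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that a compact Einstein manifold of dimension $n\geq4$ with positive scalar curvature and nonzero Weyl operator $W$ satisfies $Y(M,[g])\leq(n-1)(n-2)\|\lmax(W)\|_{L^{n/2}}$, where $Y$ is the Yamabe constant. Equality holds exactly when the universal cover is $S^{n/2}\times S^{n/2}$ or $\mathbb{CP}^2$. This is a gap theorem of Gursky--LeBrun type which is sharp in every even dimension. In these dimensions it also determines the second best Einstein metric with respect to the operator norm. As an application, we classify the compact manifolds with harmonic curvature whose curvature operator $R$ satisfies $2\Ric\geq(n-2)\lmax(R)\,g$.
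\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a connected Riemannian manifold of dimension $n\geq4$ and $V$ one of its tangent spaces. The curvature tensor defines the self-adjoint curvature operator
$$R:\wedge^2V\to\wedge^2V,\qquad R(e_i\wedge e_j)=\frac12\sum_{k,l}R_{ijkl}\,e_k\wedge e_l,$$
which is the identity $I$ on the unit sphere. The Weyl tensor defines a trace-free operator $W$ in the same way. We write $\lmax$ for the largest eigenvalue. If $\Ric=\rho g$, then
\begin{equation}\label{1.1}
R=\frac{\rho}{n-1}I+W,\qquad \lmax(R)=\frac{\rho}{n-1}+\lmax(W).
\end{equation}
The function $\lmax(W)$ is nonnegative and vanishes only where $W=0$. Its $L^{n/2}$-norm is a conformal invariant.

It is a basic problem to decide how small $W$ can be on a positive Einstein manifold which is not a space form, and to find the extremal metrics. In its integral form, the problem asks for the best lower bound for an $L^{n/2}$-norm of $W$ in terms of the Yamabe constant $Y(M,[g])$. Gursky and LeBrun \cite{GL} and Gursky \cite{G} solved it for $n=4$. For $n\geq5$, lower bounds were obtained by Singer \cite{Si}, Hebey and Vaugon \cite{HV}, Tran \cite{Tr}, and Branca, Catino, Dameno and Mastrolia \cite{BCDM}, with constants that are not optimal. The paper \cite{BCDM} also contains a sharp inequality in which the norm of $W$ is replaced by the quotient of the cubic Bochner term by $|W|^2$. What is missing is thus a sharp algebraic estimate of this cubic term.

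In its pointwise form, the problem asks for the \emph{second best Einstein metric}, the non-round one whose curvature operator is closest to that of the sphere. For the Hilbert--Schmidt norm, conjectures of B\"ohm and Wilking predict $S^{\lfloor n/2\rfloor}\times S^{\lceil n/2\rceil}$ when $n\geq7$; see Poljsak \cite{P}. Most pointwise rigidity theorems in general dimensions assume a lower curvature bound, as in the work of Tachibana \cite{T}, Brendle \cite{Br}, Petersen and Wink \cite{PW}, and Li and Petersen \cite{LiP}. Under an upper bound alone, Xu and Gu \cite{XG} proved that a compact Einstein manifold is a space form if $\rho/(n-1)>\sigma_nK_{\max}>0$. Here $K_{\max}$ is the largest sectional curvature, and the explicit constant $\sigma_n$ tends to $1$ as $n\to\infty$.

In this paper we measure $W$ by its largest eigenvalue, and solve both forms of the problem in every even dimension. Throughout, $S^{n/2}\times S^{n/2}$ is a product of two round spheres of the same radius (so $n$ is even), and $\mathbb{CP}^2$ carries a multiple of the Fubini--Study metric.

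\begin{theorem}\label{th1.1}
Let $(M,g)$ be a compact Einstein manifold of dimension $n\geq4$ with positive scalar curvature. If $(M,g)$ does not have constant curvature, then
\begin{equation}\label{1.2}
Y(M,[g])\leq(n-1)(n-2)\left(\int_M\lmax(W)^{n/2}\,dv\right)^{2/n}.
\end{equation}
Equality holds if and only if the universal cover of $(M,g)$ is $S^{n/2}\times S^{n/2}$ or $\mathbb{CP}^2$.
\end{theorem}

\begin{theorem}\label{th1.2}
Let $(M,g)$ be a compact manifold of dimension $n\geq4$ with harmonic curvature. If
$$\Ric\geq\frac{n-2}{2}\,\lmax(R)\,g$$
at every point, then either $(M,g)$ has constant curvature, or its universal cover is $S^{n/2}\times S^{n/2}$ or $\mathbb{CP}^2$.
\end{theorem}

\begin{corollary}\label{co1.3}
Let $(M,g)$ be a complete Einstein manifold of dimension $n\geq4$ with $\Ric=\rho g$ and
$$R\leq\frac{2\rho}{n-2}\,I.$$
Then either $(M,g)$ has constant curvature, or its universal cover is $S^{n/2}\times S^{n/2}$ or $\mathbb{CP}^2$.
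\end{corollary}

\begin{remark}
On the two model spaces, $\lmax(W)$ equals the operator norm $\|W\|_{\mathrm{op}}$. Hence for even $n\geq6$ the manifolds covered by $S^{n/2}\times S^{n/2}$ are exactly the minimizers of $\rho^{-1}\max_M\|W\|_{\mathrm{op}}$ among compact positive Einstein manifolds of nonconstant curvature. We make no claim about the Hilbert--Schmidt conjectures in \cite{P}. For odd $n$ our results hold, but we do not determine the optimal constants. The Einstein product $S^{(n-1)/2}\times S^{(n+1)/2}$ shows that $\frac{2}{n-2}$ in Corollary \ref{co1.3} cannot be replaced by $\frac{2}{n-3}$.
\end{remark}

Both theorems rest on the sharp algebraic inequality
$$\langle W^2+W\sh W,W\rangle\leq\frac{(n-1)(n-2)}{n}\,\lmax(W)\,|W|^2,$$
which is Proposition \ref{pro3.4}. The proof of Theorem \ref{th1.1} also gives a conformal criterion.

\begin{corollary}\label{co1.5}
Let $(M,\tilde g)$ be a compact manifold of dimension $n\geq4$ whose scalar curvature and Weyl operator satisfy $\tilde s>(n-1)(n-2)\lmax(\widetilde W)$ at every point. Then every Einstein metric conformal to $\tilde g$ has constant curvature.
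\end{corollary}

\section{Preliminaries}

Let $V$ be a Euclidean space of dimension $n\geq4$ with orthonormal basis $\{e_i\}$. The elements $e_i\wedge e_j$, $i<j$, form an orthonormal basis of $\wedge^2V$, which has dimension $d=n(n-1)/2$. We identify $\wedge^2V$ with $\mathfrak{so}(n)$ by sending $e_i\wedge e_j$ to the matrix $E_{ij}-E_{ji}$. Each $\ad_\omega=[\omega,\cdot\,]$ is then skew-adjoint. For endomorphisms of $\wedge^2V$ we use $\langle A,B\rangle=\tr(A^{T}B)$ and $|A|^2=\langle A,A\rangle$. For symmetric endomorphisms $a,b$ of $V$ we set
$$(a\wedge b)(v\wedge w)=\tfrac12(av\wedge bw+bv\wedge aw).$$

The self-adjoint endomorphisms of $\wedge^2V$ split orthogonally under $O(n)$ as
\begin{equation}\label{2.1}
S^2(\wedge^2V)=\mathbb{R}I\oplus\mathcal{E}\oplus\mathcal{W}\oplus\wedge^4V.
\end{equation}
Here $\mathcal{E}=\{a\wedge\id:\tr a=0\}$, and $\mathcal{W}$ is the space of algebraic Weyl operators. The first three summands make up the algebraic curvature operators.

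For $A,B\in S^2(\wedge^2V)$, Hamilton's product $A\sh B\in S^2(\wedge^2V)$ is defined by
\begin{equation}\label{2.2}
\langle(A\sh B)\omega,\omega\rangle=\tfrac12\tr\left(\ad_\omega^{T}A\,\ad_\omega B\right).
\end{equation}
In particular $A\sh B\geq0$ if $A,B\geq0$. Put $Q(A)=A^2+A\sh A$. We use the following facts from \cite{H} and \cite[Sections 1 and 2]{BW}.
\begin{enumerate}
\item[(a)] The trilinear form $\langle A\sh B,C\rangle$ is symmetric in $A,B,C$.
\item[(b)] If $A$ is an algebraic curvature operator, then $A+A\sh I=\Ric(A)\wedge\id$.
\item[(c)] If $W\in\mathcal{W}$, then $Q(W)\in\mathcal{W}$.
\end{enumerate}

\begin{lemma}\label{lem2.1}
The map $A\mapsto A\sh I$ acts on the four summands of \eqref{2.1} by the scalars
$$n-2,\qquad \frac{n-4}{2},\qquad -1,\qquad 2,$$
respectively.
\end{lemma}

\begin{proof}
The first three values follow from (b), because $\Ric(I)=(n-1)\id$ and $\Ric(a\wedge\id)=\frac{n-2}{2}a$ when $\tr a=0$. The map is self-adjoint by (a), so it preserves $\wedge^4V$. This summand is $O(n)$-irreducible, so the map acts on it by a scalar. Let $A$ be the Hodge star of $\wedge^2\mathbb{R}^4\subset\wedge^2V$, extended by zero, and let $\omega_1,\omega_2,\omega_3$ be an orthonormal basis of the self-dual forms. Since $\omega_1$ commutes with the anti-self-dual forms,
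$$\langle(A\sh I)\omega_1,\omega_1\rangle=\tfrac12\left(|[\omega_1,\omega_2]|^2+|[\omega_1,\omega_3]|^2\right)=2=2\langle A\omega_1,\omega_1\rangle.$$
Hence the scalar is $2$.
\end{proof}

\begin{lemma}\label{lem2.2}
For $X\in S^2(\wedge^2V)$ and $\omega\in\wedge^2V$,
$$4\left\langle(X^2\sh I\pm X\sh X)\omega,\omega\right\rangle=|\ad_\omega X\pm X\ad_\omega|^2.$$
Consequently $X^2\sh I\pm X\sh X\geq0$ and $|X\sh X|\leq|X^2\sh I|$.
\end{lemma}

\begin{proof}
As $\ad_\omega$ is skew-adjoint, the right-hand side equals
$$2\tr(\ad_\omega^TX^2\ad_\omega)\pm2\tr(\ad_\omega^TX\ad_\omega X),$$
and the identity follows from \eqref{2.2}. Two nonnegative operators have a nonnegative inner product, so
$$|X^2\sh I|^2-|X\sh X|^2=\langle X^2\sh I+X\sh X,\;X^2\sh I-X\sh X\rangle\geq0.$$
This proves the last assertion.
\end{proof}

\begin{remark}
The commutator in Lemma \ref{lem2.2} is the quantity used under lower curvature bounds in \cite{T,PW,LiP}. Under an upper bound we need the anticommutator as well.
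\end{remark}

\section{A sharp estimate for the Bochner term on Einstein manifolds}

If $\Ric=\rho g$, then $\Delta R+2Q(R)=2\rho R$; see \cite{H,Br}. By \eqref{1.1} and Lemma \ref{lem2.1} this becomes $\Delta W=2\rho W-2Q(W)$. Therefore
\begin{equation}\label{3.1}
\frac12\Delta|W|^2=|\nabla W|^2+2\rho|W|^2-2\langle Q(W),W\rangle.
\end{equation}
In this section we estimate the last term. Set
$$c_n=\frac{(n-1)(n-2)}{n}.$$

Fix $W\in\mathcal{W}$ with $\lmax(W)=1$, so that $S=I-W\geq0$. We write
$$N=|W|^2,\qquad y=\frac Nd,\qquad \alpha=\frac{\tr W^3}{N},\qquad p=\frac{\langle Q(W),W\rangle}{N},\qquad \delta=1-y-\alpha.$$
Since $\tr W=0$,
\begin{equation}\label{3.2}
\delta N=\tr\left(S(W+yI)^2\right)\geq0.
\end{equation}
Thus $\delta=0$ if and only if every eigenvalue of $W$ is $1$ or $-y$. Define $F$ by
$$W^2=yI+\alpha W+F.$$
Then $F$ is orthogonal to $I$ and to $W$. We split it as $F=F_1+F_2+F_3$ with $F_1\in\mathcal{E}$, $F_2\in\mathcal{W}$ and $F_3\in\wedge^4V$. Note that $\langle F_2,W\rangle=0$.

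For $\gamma\in\mathbb{R}$ let $X=W-\gamma I$. Lemma \ref{lem2.1} and $W\sh W=Q(W)-W^2$ give
\begin{align}
X^2\sh I&=(n-2)(y+\gamma^2)I+\frac{n-4}{2}F_1-(\alpha-2\gamma)W-F_2+2F_3,\label{3.3}\\
X\sh X&=\left((n-2)\gamma^2-y\right)I-F_1+Z-F_3,\label{3.4}
\end{align}
where $Z=Q(W)-(\alpha-2\gamma)W-F_2$. By (c),
\begin{equation}\label{3.5}
Z\in\mathcal{W},\qquad\langle Z,W\rangle=(p-\alpha+2\gamma)N.
\end{equation}

These formulas yield two upper bounds for $p$. The first is useful for large $y$ and the second for small $y$.

\begin{proposition}\label{pro3.1}
We have
\begin{equation}\label{3.6}
p\leq n-1-\frac{2(n-1)}{n-2}\,y-2\delta.
\end{equation}
If equality holds, then $\ad_\omega$ anticommutes with $W-\frac{y}{n-2}I$ for every $\omega$ in the image of $S$.
\end{proposition}

\begin{proof}
Pair the sum of \eqref{3.3} and \eqref{3.4} with $S=I-W$. By Lemma \ref{lem2.2} and \eqref{3.5},
$$0\leq\langle S,X^2\sh I+X\sh X\rangle=(n-3+2\alpha-4\gamma-p)N+2(n-2)\gamma^2d.$$
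Taking $\gamma=y/(n-2)$ and using $d=N/y$, we obtain
$$p\leq n-3+2\alpha-\frac{2y}{n-2}.$$
This is \eqref{3.6}, because $\alpha=1-y-\delta$. In the case of equality, the nonnegative operator $X^2\sh I+X\sh X$ vanishes on the image of $S$, and Lemma \ref{lem2.2} gives the last assertion.
\end{proof}

\begin{proposition}\label{pro3.2}
We have
\begin{equation}\label{3.7}
p\left(p-2\alpha+\frac4n\right)\leq(n-1)(n-3)\,y+\frac{2c_n}{n}+\frac{G}{N},
\end{equation}
where
$$G=\frac{(n-2)(n-6)}{4}|F_1|^2+|F_2|^2+3|F_3|^2.$$
\end{proposition}

\begin{proof}
The terms in \eqref{3.3} are mutually orthogonal, and so are those in \eqref{3.4}. By \eqref{3.5}, $|Z|^2\geq(p-\alpha+2\gamma)^2N$. Hence the inequality $|X\sh X|^2\leq|X^2\sh I|^2$ of Lemma \ref{lem2.2} implies
$$N\left[(p-\alpha+2\gamma)^2-(\alpha-2\gamma)^2\right]\leq d\left[(n-2)^2(y+\gamma^2)^2-\left((n-2)\gamma^2-y\right)^2\right]+G.$$
Factoring both differences of squares and dividing by $N=yd$, we get
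$$p(p-2\alpha+4\gamma)\leq(n-1)\left[(n-3)y+2(n-2)\gamma^2\right]+\frac GN.$$
Now take $\gamma=1/n$.
\end{proof}

The error term $G$ in \eqref{3.7} is controlled by the term $\delta$ which is gained in \eqref{3.6}.

\begin{lemma}\label{lem3.3}
Let $\sigma=\lmax(S)$. Then $\sigma\leq\min\{n-1,\,1+\sqrt N\}$, and
$$|F|^2\leq\sigma\,\delta N,\qquad |F_1|^2\leq\frac{2(n-1)}{n-2}\,\delta N.$$
\end{lemma}

\begin{proof}
The bound $\sigma\leq1+\sqrt N$ is clear. Since $S\geq0$, Lemma \ref{lem2.1} gives $0\leq S\sh I=(n-1)I-S$, so $\sigma\leq n-1$.

By the definition of $F$,
\begin{equation}\label{3.8}
S(W+yI)=\delta W-F.
\end{equation}
As $F$ is orthogonal to $W$ and $S$ commutes with $W$, it follows from \eqref{3.2} that
$$|F|^2\leq\tr\left(S^2(W+yI)^2\right)\leq\sigma\,\delta N.$$

Write $F_1=a\wedge\id$ with $\tr a=0$, and choose $\{e_i\}$ so that $ae_i=a_ie_i$. Then
$$|F_1|^2=\frac14\sum_{i<j}(a_i+a_j)^2=\frac{n-2}{4}\sum_ia_i^2.$$
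The numbers $s_{ij}=\langle S(e_i\wedge e_j),e_i\wedge e_j\rangle$ are nonnegative, and $\sum_{j\neq i}s_{ij}=n-1$ because $\Ric(W)=0$. Therefore
$$\tr(SF_1^2)=\frac14\sum_{i<j}s_{ij}(a_i+a_j)^2\leq\frac{n-1}{2}\sum_ia_i^2=\frac{2(n-1)}{n-2}|F_1|^2.$$
By \eqref{3.8}, the Cauchy--Schwarz inequality and \eqref{3.2},
$$|F_1|^4=\left\langle S^{1/2}(W+yI),S^{1/2}F_1\right\rangle^2\leq\delta N\,\tr(SF_1^2).$$
The last two inequalities give the bound for $|F_1|^2$.
\end{proof}

\begin{proposition}\label{pro3.4}
For $n\geq4$, every nonzero $W\in\mathcal{W}$ satisfies
\begin{equation}\label{3.9}
\langle Q(W),W\rangle\leq c_n\,\lmax(W)\,|W|^2.
\end{equation}
Equality holds if and only if, up to a positive factor and the action of $O(n)$, $W$ is the Weyl operator of $S^{n/2}\times S^{n/2}$ or, when $n=4$, of $\mathbb{CP}^2$. For $n=5$ the constant $c_5=\frac{12}{5}$ can be replaced by $\frac94$.
\end{proposition}

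\begin{proof}
On the model spaces $\lmax(R)=2\rho/(n-2)$, that is, $\lmax(W)=\rho/c_n$. Since $\nabla W=0$ there, \eqref{3.1} shows that they give equality in \eqref{3.9}. For the rest of the proof we normalize $\lmax(W)=1$.

First, let $n\geq6$ and suppose that $p\geq c_n$. Put $\varepsilon=\frac{n-2}{n}-y$. Then \eqref{3.6} reads
\begin{equation}\label{3.10}
p\leq c_n+\frac{2(n-1)}{n-2}\,\varepsilon-2\delta,
\end{equation}
and so
\begin{equation}\label{3.11}
\varepsilon\geq\frac{n-2}{n-1}\,\delta\geq0.
\end{equation}
Since $\alpha=\frac2n+\varepsilon-\delta$ and $c_n=n-3+\frac2n$, inequality \eqref{3.7} reads
$$p(p-2\varepsilon+2\delta)\leq c_n^2-(n-1)(n-3)\,\varepsilon+\frac GN.$$
As $\varepsilon<1<c_n$, the left-hand side is increasing in $p$ for $p\geq c_n$. Replacing $p$ by $c_n$ gives
\begin{equation}\label{3.12}
\frac{(n-1)^2(n-4)}{n}\,\varepsilon+2c_n\delta\leq\frac GN.
\end{equation}
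Together with \eqref{3.11}, this implies
\begin{equation}\label{3.13}
(n-2)\,c_n\,\delta\leq\frac GN.
\end{equation}

We claim that $G\leq K_n\delta N$ for a constant $K_n<(n-2)c_n=(n-1)(n-2)^2/n$. Observe that
\begin{equation}\label{3.14}
G\leq3|F|^2+\frac{n(n-8)}{4}|F_1|^2.
\end{equation}
For $n\geq8$, Lemma \ref{lem3.3} allows us to take
$$K_n=(n-1)\left(3+\frac{n(n-8)}{2(n-2)}\right)=(n-1)\left(\frac n2-\frac{6}{n-2}\right),$$
and the claim holds because $n^2\leq2(n-2)^2$. For $n=6,7$ we drop the last term of \eqref{3.14}. If $n=7$, then $\sigma\leq6$, and we take $K_7=18<\frac{150}{7}$. If $n=6$, then $N=15y\leq10$ by \eqref{3.11}, and we take $K_6=3(1+\sqrt{10})<\frac{40}{3}$. This proves the claim.

The claim and \eqref{3.13} force $\delta=0$. Then $G\leq0$, so $\varepsilon=0$ by \eqref{3.11} and \eqref{3.12}. Finally $p=c_n$ by \eqref{3.10}. Thus \eqref{3.9} holds, and equality in \eqref{3.9} implies $\delta=0$, $y=\frac{n-2}{n}$ and equality in \eqref{3.6}.

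In that case the eigenvalues of $W$ are $1$ and $-\frac{n-2}{n}$, so
$$\theta=\frac{n}{n-1}\left(W-\frac1nI\right)$$
is an orthogonal involution of $\mathfrak{so}(n)$. Let $\mathfrak{k}$ and $\mathfrak{m}$ be its eigenspaces for $1$ and $-1$. From $\tr W=0$ we get $\dim\mathfrak{m}=n^2/4$, so $n=2k$ is even. The image of $S$ is $\mathfrak{m}$. By Proposition \ref{pro3.1}, $\ad_\omega$ anticommutes with $\theta$ for all $\omega\in\mathfrak{m}$, which means that $[\mathfrak{m},\mathfrak{k}]\subset\mathfrak{m}$ and $[\mathfrak{m},\mathfrak{m}]\subset\mathfrak{k}$. The invariance of the inner product then gives $[\mathfrak{k},\mathfrak{k}]\subset\mathfrak{k}$. Hence $\theta$ is an automorphism of $\mathfrak{so}(n)$.

For even $n\geq6$ with $n\neq8$, every automorphism of $\mathfrak{so}(n)$ is $\Ad h$ for some $h\in O(n)$. For $n=8$, an outer involution has $\dim\mathfrak{m}=7$ or $15$, so $\theta$ is inner (see \cite[Chapter X]{He} for both facts). Thus $\theta=\Ad h$ with $h\in O(n)$ and $h^2=\pm\id$. If $h^2=-\id$, then $\dim\mathfrak{m}=k(k-1)\neq k^2$. So $h$ is a reflection whose eigenspaces have dimensions $l$ and $n-l$ with $l(n-l)=k^2$, that is, $l=k$. Therefore
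$$W=\frac1n\left((n-1)\,h\wedge h+I\right).$$
This is a positive multiple of the Weyl part of $\frac12(I+h\wedge h)$, which is the curvature operator of $S^k\times S^k$.

Second, let $n=4$ or $5$. As in Dai and Fu \cite[Section 4.2]{DF}, we reduce the cubic term to a power sum of eigenvalues by the identity of Jack and Parker \cite{JP}. It states that
$$W_{ijkl}W_{ijab}W_{klab}=2W_{ijkl}W_{iakb}W_{jalb}\qquad(n\leq5).$$
In our notation the left-hand side is $8\tr W^3$ and the right-hand side is $4\langle W\sh W,W\rangle$. Hence $p=3\alpha$.

Let $n=5$ and suppose that $p\geq\frac94$. Then $y+\delta=1-\alpha\leq\frac14$. So $N=10y\leq\frac52$ and $\sigma\leq1+\sqrt{5/2}<\frac83$. By \eqref{3.14} and Lemma \ref{lem3.3}, $G\leq8\delta N$. Now \eqref{3.7} gives
$$3<\frac94\left(\frac34+\frac45\right)\leq p\left(\frac p3+\frac45\right)\leq8(y+\delta)+\frac{24}{25}<3,$$
a contradiction. Hence $p<\frac94$.

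Let $n=4$. Then $W=W^+\oplus W^-$ with trace-free $3\times3$ blocks. If $B$ is one of the blocks and $\mu=\lmax(B)\in[0,1]$, then $|B|^2\geq\frac32\mu^2$ and
$$0\leq\tr\left((\mu-B)\left(B+\tfrac\mu2\right)^2\right)=\tfrac34\mu^3-\tr B^3.$$
Hence $\tr B^3\leq\frac12|B|^2$, with equality only if $B=0$ or $B$ has eigenvalues $1,-\frac12,-\frac12$. It follows that $p=3\alpha\leq\frac32=c_4$. The group $SO(4)$ acts on the two blocks through all of $SO(3)\times SO(3)$, so their spectra determine $W$ up to rotation. In the case of equality, $W$ is therefore the Weyl operator of $\mathbb{CP}^2$ if one block vanishes, and that of $S^2\times S^2$ otherwise.
\end{proof}

\section{Proof of main theorems}

Let $s$ be the scalar curvature and $a_n=\frac{4(n-1)}{n-2}$. The Yamabe constant of a compact manifold is
$$Y(M,[g])=\inf_{0\neq u\in H^1(M)}\frac{\int_M(a_n|\nabla u|^2+su^2)\,dv}{\|u\|^2_{L^{2n/(n-2)}}}.$$
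The infimum is attained. Every nonnegative minimizer $u$ is smooth and positive, and $u^{4/(n-2)}g$ has constant scalar curvature; see \cite{LP}. If $g$ is Einstein and $(M,g)$ is not a round sphere, then such a function $u$ is constant by Obata's theorem \cite{O}. In particular, in this case
\begin{equation}\label{4.1}
Y(M,[g])=s\Vol(M)^{2/n}.
\end{equation}
We also need the refined Kato inequality of Bando, Kasue and Nakajima \cite{BKN}: on an Einstein manifold, wherever $W\neq0$,
\begin{equation}\label{4.2}
|\nabla W|^2\geq\frac{n+1}{n-1}\,\big|\nabla|W|\big|^2.
\end{equation}

\begin{lemma}\label{lem4.1}
Let $(M,g)$ be a compact Einstein manifold of dimension $n\geq4$ with $s=n\rho>0$, and let $u=|W|^{(n-3)/(n-1)}$. Then $u\in H^1(M)$ and
\begin{equation}\label{4.3}
\int_M\left(a_n|\nabla u|^2+su^2\right)dv\leq(n-1)(n-2)\int_M\lmax(W)\,u^2\,dv.
\end{equation}
\end{lemma}

\begin{remark}
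This test function and its regularization are those of \cite{GL,G} for $n=4$ and of \cite{BCDM} for general $n$. The new ingredient is Proposition \ref{pro3.4}.
\end{remark}

\begin{proof}[Proof of Lemma \ref{lem4.1}]
Write $\lambda=\lmax(W)$ and $q=\frac{n-3}{n-1}$. Let $b=c_n$ if $n\neq5$, and $b=\frac94$ if $n=5$. For $\eta>0$ put $f=(|W|^2+\eta)^{1/2}$. By \eqref{4.2}, $|\nabla W|^2\geq\frac{n+1}{n-1}|\nabla f|^2$ on all of $M$. So \eqref{3.1} and Proposition \ref{pro3.4} give
$$f\Delta f=\frac12\Delta|W|^2-|\nabla f|^2\geq\frac{2}{n-1}|\nabla f|^2+2(\rho-b\lambda)|W|^2.$$
Since $q-1=-\frac{2}{n-1}$, we obtain
$$f^q\Delta f^q=qf^{2q-2}\left(f\Delta f+(q-1)|\nabla f|^2\right)\geq2q(\rho-b\lambda)|W|^2f^{2q-2}.$$
Integration by parts yields
$$\int_M|\nabla f^q|^2dv\leq2q\int_M(b\lambda-\rho)|W|^2f^{2q-2}\,dv.$$
As $\eta\to0$, the functions $f^q$ converge uniformly to $u$, and $|W|^2f^{2q-2}$ increases to $u^2$. Hence $f^q$ is bounded in $H^1$, so $u\in H^1$, and by weak lower semicontinuity
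\begin{equation}\label{4.4}
a_n\int_M|\nabla u|^2dv\leq\frac{8(n-3)}{n-2}\int_M(b\lambda-\rho)u^2\,dv.
\end{equation}
In particular the last integral is nonnegative. If $n\neq5$, then $(n-4)(n-6)\geq0$, which says that $\frac{8(n-3)}{n-2}\leq n$. Thus \eqref{4.3} follows from $nc_n=(n-1)(n-2)$. If $n=5$, the right-hand side of \eqref{4.4} equals
$$\int_M\left(12\lambda-\tfrac{16}{3}\rho\right)u^2\,dv\leq\int_M(12\lambda-s)u^2\,dv,$$
and \eqref{4.3} follows again.
\end{proof}

\subsection{Proof of Theorem \ref{th1.1}}

By assumption $W\not\equiv0$, so the function $u$ of Lemma \ref{lem4.1} is not identically zero. By \eqref{4.3} and H\"older's inequality,
\begin{align*}
Y(M,[g])\,\|u\|^2_{L^{2n/(n-2)}}
&\leq\int_M\left(a_n|\nabla u|^2+su^2\right)dv\\
&\leq(n-1)(n-2)\int_M\lmax(W)\,u^2\,dv\\
&\leq(n-1)(n-2)\,\|\lmax(W)\|_{L^{n/2}}\,\|u\|^2_{L^{2n/(n-2)}}.
\end{align*}
This proves \eqref{1.2}.

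Suppose that equality holds in \eqref{1.2}, and hence in each of the three steps above. By the first, $u$ is a Yamabe minimizer, so $|W|$ is a positive constant. By the third, $\lmax(W)$ is constant. By the second, $s=(n-1)(n-2)\lmax(W)$, that is, $\rho=c_n\lmax(W)$. Now \eqref{3.1} becomes
$$0=|\nabla W|^2+2\left(c_n\lmax(W)|W|^2-\langle Q(W),W\rangle\right).$$
Both terms are nonnegative by Proposition \ref{pro3.4}. Hence $(M,g)$ is locally symmetric and equality holds in \eqref{3.9}. The relation $\rho=c_n\lmax(W)$ also holds on the model spaces, so $R$ is the curvature operator of a suitably scaled $S^{n/2}\times S^{n/2}$ or $\mathbb{CP}^2$. A simply connected symmetric space is determined by its curvature tensor at one point. The universal cover of $M$ is therefore this model.

Conversely, if $M$ is covered by one of the models, then $(n-1)(n-2)\lmax(W)=s$, and \eqref{4.1} gives equality in \eqref{1.2}.\qed

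\begin{proof}[Proof of Corollary \ref{co1.3}]
By \eqref{1.1}, the hypothesis is equivalent to $\lmax(W)\leq\rho/c_n$. If $\rho\leq0$, then $W=0$. If $\rho>0$, then $M$ is compact by Myers' theorem, and $(n-1)(n-2)\lmax(W)\leq s$. Unless $W\equiv0$, it follows from \eqref{4.1} that equality holds in \eqref{1.2}, and Theorem \ref{th1.1} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{co1.5}]
Let $g$ be Einstein and $\tilde g=\varphi^{4/(n-2)}g$. Since $\tilde s>0$, we have $s>0$. Define
$$\mathcal{F}_g(u)=\int_M\left(a_n|\nabla u|^2+\big(s-(n-1)(n-2)\lmax(W)\big)u^2\right)dv.$$
The conformal Laplacian is conformally covariant, and $\lmax(\widetilde W)=\varphi^{-4/(n-2)}\lmax(W)$. Hence $\mathcal{F}_g(u)=\mathcal{F}_{\tilde g}(u/\varphi)>0$ for every nonzero $u\in H^1(M)$. By Lemma \ref{lem4.1}, $W\equiv0$.
\end{proof}

\subsection{Proof of Theorem \ref{th1.2}}

Since the curvature is harmonic, $s$ is constant and $E=\Ric-\frac sng$ is a trace-free Codazzi tensor. At a given point, let $\{e_i\}$ be an orthonormal eigenbasis of $\Ric$ with eigenvalues $r_1\leq\dots\leq r_n$, and put $\mu_i=r_i-\frac sn$. Berger's formula for Codazzi tensors \cite[Chapter 16]{B} is
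\begin{equation}\label{4.5}
\frac12\Delta|E|^2=|\nabla E|^2+\sum_{i<j}R_{ijij}(\mu_i-\mu_j)^2.
\end{equation}
Let $c=\lmax(R)$. Then $c-R_{ijij}\geq0$ for $i\neq j$, and $\sum_{j\neq i}(c-R_{ijij})=(n-1)c-r_i$. Using $(\mu_i-\mu_j)^2\leq2(\mu_i^2+\mu_j^2)$, we get
\begin{align*}
\sum_{i<j}R_{ijij}(\mu_i-\mu_j)^2
&=nc\sum_i\mu_i^2-\sum_{i<j}(c-R_{ijij})(\mu_i-\mu_j)^2\\
&\geq\sum_i\left(2r_i-(n-2)c\right)\mu_i^2.
\end{align*}
By hypothesis, every term of the last sum is nonnegative. At a point where $E\neq0$ we have $\mu_n>0$ and $2r_n>2r_1\geq(n-2)c$, so the sum is positive there. Integrating \eqref{4.5} over $M$, we conclude that $E\equiv0$. Thus $(M,g)$ is Einstein and $R\leq\frac{2\rho}{n-2}I$. The theorem now follows from Corollary \ref{co1.3}.\qed

\end{document}
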